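\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the spectral limit theorem for weighted periodograms of high-dimensional linear processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Namdari, Aue and Paul on the almost sure limiting spectral distribution of a weighted sample periodogram. The data come from a linear process with simultaneously diagonalizable coefficients, and the dimension is proportional to the sample size. One Taylor expansion in the innovations yields both the concentration of the resolvent and an approximate equation for its mean. One contraction estimate then yields existence, uniqueness and convergence. The argument applies directly to real or complex processes of infinite order with finite fourth moments. It needs no Gaussian case, Lindeberg replacement, truncation or concentration of quadratic forms.
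\end{abstract}

\section{Introduction}\label{sec:intro}

Weighted averages of the periodogram are basic tools in the analysis of multivariate time series. When the number of series is comparable to their length, the eigenvalues of these matrices differ systematically from those of the corresponding population matrices. Inference then depends on knowing the distortion, which is a question in random matrix theory.

An answer is available for $p$-dimensional linear processes
\begin{equation}\label{eq:process}
X_t=\sum_{\ell=0}^\infty A_\ell Z_{t-\ell},\qquad t\in\mathbb Z,
\end{equation}
whose coefficient matrices and innovation covariance have a common eigenbasis. The process is observed at times $1,\dots,n$, and $p=p(n)$ satisfies
\begin{equation}\label{eq:regime}
p/n\to c\in(0,\infty)\qquad\text{as }n\to\infty.
\end{equation}
\citet{lap15} found the limiting spectral distribution of the symmetrized sample autocovariances of such a process. \citet[Theorem~2.1]{nap25} found that of the weighted sample periodogram, and used it to estimate the joint spectrum of the model matrices. This paper gives a new proof of the latter limit theorem.

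Earlier proofs of results of this kind pass through Gaussian innovations. After periodizing the process and rotating it in space and time, the data matrix has uncorrelated entries. The leave-one-out method needs independence, which the rotations generally destroy outside the Gaussian case. Accordingly, the proof outlined by \citet{nap25}, with details referred to \citet{n18}, first derives a deterministic equivalent for Gaussian data and identifies the limit along subsequences. It then reaches other innovations by truncation, the Lindeberg principle and McDiarmid's inequality. This follows \citet{lap15}, who also approximate the process by moving averages of finite order. \citet{mwy23} treat linear processes by combining a theorem on matrices with independent columns with a universality step. The closest work in method is that of \citet{d26}, who studies finite sums $\sum_r A_rXB_r$ under sixth moment and nondegeneracy conditions, without any commutativity assumption. That proof uses Stein's lemma for Gaussian entries, a stability theorem for the limiting equations, and again a universality step.

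The present proof rests on three observations.
\begin{itemize}
\item The rotated entries need not be independent. It is enough to know their covariances, and that they depend on the innovations through a linear map of norm $O(n^{-1/2})$, measured in the Frobenius norm. Neither fact involves the shape of the innovation distribution.
\item After Hermitian linearization, the derivatives of the resolvent are bounded uniformly in the data. A single Taylor expansion then gives a summable variance bound and an integration by parts formula. Its remainder is square integrable under the assumed fourth moment, so nothing has to be truncated.
\item The limiting system is one fixed-point equation. For an open set of spectral parameters it is governed by a contraction, which constructs the solution, shows that it is unique, and compares it with the mean resolvent.
\end{itemize}

The individual tools are known. Periodization is taken from \citet{hln05}, \citet{lap15} and \citet{nap25}. Approximate integration by parts for resolvents goes back to \citet{kkp96}. Its use together with a variance bound, and the device of working at large spectral parameters and continuing analytically, are presented in \citet{ps11}. Linearizing a Gram matrix to obtain a single equation, and the role of the operator $Q\mapsto\E[HQH]$, come from the theory of the Dyson equation; see \citet{aek17} and \citet{aek19}. The norm in the first observation is the covariance parameter of \citet{bbh23}. What is offered here is the combination, which makes the Gaussian stage and the steps attached to it unnecessary. No random matrix theorem from these sources is used.

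Section~\ref{sec:main} contains the assumptions and the theorem, Section~\ref{sec:reduction} reduces the theorem to two propositions, and Section~\ref{sec:conclusion} adds closing remarks. Complete proofs are in the Appendix.

\section{Limiting spectral distribution of the weighted periodogram}\label{sec:main}

The process \eqref{eq:process} and the weight function $g$ are subject to the following conditions.
\begin{itemize}
\item[\textbf{A1}] $Z_t=\Sigma^{1/2}\varepsilon_t$, where $\Sigma^{1/2}(\Sigma^{1/2})^*=\Sigma$. The entries $\varepsilon_{jt}$ of the vectors $\varepsilon_t$ are iid from a fixed law with mean zero and finite fourth moment. They are either real with variance $1$, or complex with independent real and imaginary parts of variance $1/2$.

\item[\textbf{A2}] The matrices $A_\ell$ are Hermitian, possibly random, and independent of the innovations. For large $p$ and all $\ell$, $\|A_\ell\|\le\bar\lambda_\ell$, where the constants $\bar\lambda_\ell$ satisfy $\sum_{\ell\ge0}(1+\sqrt\ell)\bar\lambda_\ell<\infty$.

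\item[\textbf{A3}] There are compact sets $\mathbb K\subset\R^m$ and $\mathbb K_\sigma\subset[0,\infty)$, and continuous functions $f_\ell\colon\mathbb K\to\R$ with $f_0=1$, such that for each $p$
\[
U^*A_\ell U=\diag\big(f_\ell(\lambda_{p,j})\big)_{j=1}^p\quad(\ell\ge0),
\qquad
U^*\Sigma U=\diag\big(\sigma_{p,j}^2\big)_{j=1}^p,
\]
with a unitary matrix $U$ and points $\bl_j=(\lambda_{p,j},\sigma_{p,j})\in\mathbb K\times\mathbb K_\sigma$.

\item[\textbf{A4}] Almost surely, $p^{-1}\sum_{j=1}^p\delta_{\bl_j}$ converges weakly to a nonrandom probability distribution $F^{A,\Sigma}$.

\item[\textbf{A5}] The function $g\colon[0,2\pi]\to[0,\infty)$ is continuous.
\end{itemize}
These conditions are implied by those of \citet{nap25}, who require in addition that $\sum_\ell\ell\bar\lambda_\ell<\infty$, that the $f_\ell$ have summably bounded derivatives, and that $g$ is Lipschitz. We write the eigenvalues of $\Sigma$ as $\sigma_{p,j}^2$, as in their Section~5.2.3. Their Assumption~A.3 omits the square, which is needed for the function $h$ below to have the correct scale.

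For $\bl=(\lambda,\sigma)$, let
\[
h(\bl,\theta)=\sigma^2\Big|\sum_{\ell=0}^\infty e^{i\ell\theta}f_\ell(\lambda)\Big|^2,
\qquad
m_{\bl}=\frac1{2\pi}\int_0^{2\pi}g(\theta)h(\bl,\theta)\,d\theta.
\]
Let $\Lambda$ be the set of $\bl\in\mathbb K\times\mathbb K_\sigma$ with $|f_\ell(\lambda)|\le\bar\lambda_\ell$ for all $\ell$. It is compact and contains every $\bl_j$ for large $p$, so it supports $F^{A,\Sigma}$. By uniform convergence, $h$ is continuous on $\Lambda\times[0,2\pi]$.

Put $\theta_t=2\pi t/n$ for $t=1,\dots,n$. A tilde over a sequence of vectors denotes its discrete Fourier transform, as in $\tilde X_t=n^{-1/2}\sum_{r=1}^ne^{-ir\theta_t}X_r$. The weighted sample periodogram $n^{-1}\sum_tg(\theta_t)\tilde X_t\tilde X_t^*$ shares its nonzero eigenvalues with the $n\times n$ dual matrix
\[
\tilde S_g^{(n)}=\frac1n\Big(\sqrt{g(\theta_r)g(\theta_t)}\;\tilde X_r^*\tilde X_t\Big)_{r,t=1}^n.
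\]
Write $F_g^{(n)}$ for the empirical distribution of the eigenvalues of $\tilde S_g^{(n)}$, and $R(z)=(\tilde S_g^{(n)}-zI)^{-1}$ for its resolvent.

The Stieltjes transform of a finite measure $\nu$ on $\R$ is the function $z\mapsto\int(x-z)^{-1}\nu(dx)$ on the upper half-plane $\C^+$. A \emph{Stieltjes kernel} is a function $K(z,\bl)$ on $\C^+\times\Lambda$, Borel in $\bl$, such that each $K(\cdot,\bl)$ is the Stieltjes transform of a measure on $\R$ of mass $m_{\bl}$.

\begin{theorem}[\citealp{nap25}]\label{thm:main}
Assume \textbf{A1}--\textbf{A5} and \eqref{eq:regime}. Exactly one Stieltjes kernel $K_g$ satisfies
\begin{align}
K_g(z,\bl)&=\frac1{2\pi}\int_0^{2\pi}\frac{g(\theta)h(\bl,\theta)}{cM_g(z,\theta)-z}\,d\theta,\label{eq:K}\\
M_g(z,\theta)&=\int\frac{g(\theta)h(\bl,\theta)}{1+K_g(z,\bl)}\,dF^{A,\Sigma}(\bl).\label{eq:M}
\end{align}
With probability one, $F_g^{(n)}$ converges weakly to a nonrandom probability distribution $F_g$, whose Stieltjes transform is
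\begin{equation}\label{eq:S}
\mathcal S_g(z)=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{cM_g(z,\theta)-z}.
\end{equation}
\end{theorem}

Nothing is lost by working on $\Lambda$. Other points $\bl$ do not enter \eqref{eq:M}, so for them \eqref{eq:K} is an explicit formula. The proof shows that this formula gives a Stieltjes transform of mass $m_{\bl}$ whenever $m_{\bl}$ is defined and finite.

\section{Reduction to a single fixed-point equation}\label{sec:reduction}

The coefficients are independent of the innovations, and $F^{A,\Sigma}$ is nonrandom. We may therefore condition on the coefficients, and we treat them as nonrandom from now on. We also take $n$ large enough for the bounds in \textbf{A2} to hold.

\subsection{The linearized matrix}

Let $(\varepsilon_t^\circ\colon t\in\mathbb Z)$ be the $n$-periodic extension of $\varepsilon_1,\dots,\varepsilon_n$, and let $X_t^\circ=\sum_\ell A_\ell\Sigma^{1/2}\varepsilon^\circ_{t-\ell}$. Define the $p\times n$ matrix $Y$ by its columns $y_t=\sqrt{g(\theta_t)/n}\;U^*\tilde X_t^\circ$. The Fourier transform turns a periodic shift by $\ell$ into multiplication by $e^{-i\ell\theta_t}$. Hence
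\begin{equation}\label{eq:columns}
y_t=n^{-1/2}D_t\tilde\varepsilon_t,
\qquad
D_tD_t^*=\diag\big(g(\theta_t)h(\bl_j,\theta_t)\big)_{j=1}^p,
\end{equation}
where $D_t=\sqrt{g(\theta_t)}\,U^*\sum_\ell e^{-i\ell\theta_t}A_\ell\Sigma^{1/2}$. The second identity follows from \textbf{A3}, since the $f_\ell$ are real. For $w\in\C^+$, set
\[
H=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad G=(H-wI)^{-1}.
\]
Then $\|G\|\le1/\Im w$. Since $G=(H+wI)(H^2-w^2I)^{-1}$, the lower right block of $G$ is $w(Y^*Y-w^2I)^{-1}$.

\subsection{The contraction}

We label the $p+n$ rows of $H$ by points of the disjoint union $\Omega=\Lambda\sqcup[0,2\pi]$, putting $\omega_j=\bl_j$ for $j\le p$ and $\omega_{p+t}=\theta_t$. By \textbf{A4} and \eqref{eq:regime}, the measures $\mu_n=n^{-1}\sum_{j=1}^{p+n}\delta_{\omega_j}$ converge weakly to the measure $\mu$ that equals $cF^{A,\Sigma}$ on $\Lambda$ and $d\theta/2\pi$ on $[0,2\pi]$. Define a continuous function $s$ on the compact space $\Omega\times\Omega$ by
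\[
s(\bl,\theta)=s(\theta,\bl)=g(\theta)h(\bl,\theta),\qquad s(\bl,\bl')=s(\theta,\theta')=0.
\]
Choose $L\ge1$ with $L\ge\|s\|_\infty(1+p/n)$ for all $n$, and fix $w$ in
\[
\mathcal D=\{w\in\C\colon\Re w>3L,\ \Im w>3L\}.
\]
Below, $C$ and the constants in $O(\cdot)$ depend only on $w$ and on the quantities in the assumptions that do not vary with $n$.

Let $\mathcal B$ be the set of Borel functions $v\colon\Omega\to\C$ with $\|v\|_\infty\le1$, which is complete in the supremum norm. For $v\in\mathcal B$, put
\[
Tv(\omega)=-\int_\Omega\frac{s(\omega,\omega')}{w+v(\omega')}\,\mu(d\omega'),
\]
and define $T_n$ in the same way with $\mu_n$. Since $|w+v|\ge2L$,
\begin{equation}\label{eq:contraction}
\|Tv\|_\infty\le\tfrac12,\qquad\|Tv-Tv'\|_\infty\le\tfrac14\|v-v'\|_\infty,\qquad v,v'\in\mathcal B,
\end{equation}
and the same bounds hold for $T_n$. Thus $T$ has a unique fixed point $u\in\mathcal B$. The function $u=Tu$ is continuous, because $s$ is uniformly continuous. Its finite-sample counterpart is
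\[
u_n(\omega)=\frac1n\E\tr(B_\omega G),\qquad B_\omega=\diag\big(s(\omega,\omega_j)\big)_{j=1}^{p+n}.
\]
It belongs to $\mathcal B$, since $\|u_n\|_\infty\le L/\Im w$.

\subsection{Convergence of the resolvent}

The first proposition is the probabilistic core of the proof.

\begin{proposition}\label{prop:approx}
Let $w\in\mathcal D$. For every nonrandom complex matrix $B=\diag(b_1,\dots,b_{p+n})$,
\begin{gather}
\Var\tr(BG)\le C\|B\|^2,\label{eq:variance}\\
\bigg|\E\tr(BG)+\sum_{j=1}^{p+n}\frac{b_j}{w+u_n(\omega_j)}\bigg|\le C\sqrt n\,\|B\|.\label{eq:mean}
\end{gather}
\end{proposition}

With $B=B_\omega$, the second bound says that $u_n$ is nearly fixed by $T_n$. The contraction property then forces $u_n\to u$, and the variance bound allows the expectation to be removed. For the original matrix $\tilde S_g^{(n)}$ this has the following consequence.

\begin{proposition}\label{prop:limit}
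Let $w\in\mathcal D$, and let $b$ be continuous on $[0,2\pi]$. Almost surely,
\[
\frac1n\sum_{t=1}^nb(\theta_t)R_{tt}(w^2)\longrightarrow-\frac1{2\pi}\int_0^{2\pi}\frac{b(\theta)}{w\{w+u(\theta)\}}\,d\theta.
\]
\end{proposition}

The substitution $z=w^2$, $u(\bl)=wK_g(z,\bl)$, $u(\theta)=-cM_g(z,\theta)/w$ turns $u=Tu$ into \eqref{eq:K}--\eqref{eq:M}. Theorem~\ref{thm:main} follows by analytic continuation in $z$.

\section{Conclusion}\label{sec:conclusion}

The limit theorem for the weighted periodogram has been derived from a covariance computation, a Taylor expansion and a contraction. The same proof gives the almost sure convergence of the empirical kernel $n^{-1}\sum_tg(\theta_t)h(\bl,\theta_t)R_{tt}(z)$ to $K_g(z,\bl)$ for $\bl\in\Lambda$, which \citet{nap25} use to initialize their algorithm. Their consistency theory for the resulting estimator is a separate matter and is not considered here.

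The innovations need not be identically distributed: the proof uses only their independence, their first two moments and a uniform bound on their fourth moments. The error bound \eqref{eq:mean} is not claimed to be sharp, and the method gives no information on extreme eigenvalues.

\appendix
\section{Proofs}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm and $|\cdot|$ for the Euclidean norm. We use freely that $|\tr(PQ)|\le\|P\|_F\|Q\|_F$ and $\|PQ\|_F\le\min(\|P\|\|Q\|_F,\|P\|_F\|Q\|)$. For a complex random variable, $\Var f=\E|f-\E f|^2$. Three textbook facts are needed.
\begin{itemize}
\item[(F1)] \emph{Efron--Stein inequality} \citep[Theorem~3.1]{blm13}. If $f$ is a square integrable function of independent variables $x_1,\dots,x_d$, then $\Var f\le\sum_a\E\Var_af$. Here $\Var_a$ is the variance in $x_a$ with the other variables fixed.

\item[(F2)] \emph{Vitali's theorem.} If a locally uniformly bounded sequence of analytic functions on $\C^+$ converges on a set with an accumulation point in $\C^+$, then it converges on all of $\C^+$ to an analytic function.

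\item[(F3)] \emph{Stieltjes transforms} \citep[Section~2.1]{ps11}. If $f$ is analytic on $\C^+$, $\Im f\ge0$, and $-iyf(iy)\to m\in[0,\infty)$ as $y\to\infty$, then $f$ is the Stieltjes transform of a measure of mass $m$. If the transforms of probability measures $\nu_n$ converge pointwise on $\C^+$ to that of a probability measure $\nu$, then $\nu_n\to\nu$ weakly.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:approx}}

Let $x=(x_1,\dots,x_d)$ list the entries of $\varepsilon_1,\dots,\varepsilon_n$ in the real case, and $\sqrt2$ times their real and imaginary parts in the complex case. Then $d\le2pn\le Cn^2$. The $x_a$ are real and independent, with mean zero, variance one and bounded fourth moments. By \eqref{eq:columns},
\[
H=H(x)=\sum_{a=1}^dx_aH_a
\]
for nonrandom Hermitian matrices $H_a$. Note that $\|G\|\le1$ for every value of $x$.

\medskip\noindent\emph{Two properties of the matrices $H_a$.}
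The Fourier transform is unitary and $\|D_t\|^2\le L$. Therefore
\begin{equation}\label{eq:frobenius}
\|H(\xi)\|_F\le Cn^{-1/2}|\xi|\quad\text{for all }\xi\in\R^d,
\qquad\text{and in particular}\quad\|H_a\|_F\le Cn^{-1/2}.
\end{equation}
Next, for every complex square matrix $Q$ of order $p+n$,
\begin{equation}\label{eq:covariance}
\sum_aH_aQH_a=\diag\Big(\frac1n\tr(B_{\omega_j}Q)\Big)_{j=1}^{p+n}+\mathcal E(Q),
\qquad\|\mathcal E(Q)\|_F\le Cn^{-1/2}\|Q\|.
\end{equation}
To see this, fix $Q$ and split it into blocks in the same way as $H$. The left side equals
\[
\E[HQH]=\E\begin{pmatrix}YQ_{22}Y^*&YQ_{21}Y\\Y^*Q_{12}Y^*&Y^*Q_{11}Y\end{pmatrix}.
\]
By \eqref{eq:columns} and the orthogonality of the Fourier basis,
\[
\E[y_ry_t^*]=\frac{\mathbf 1\{r=t\}}n\diag\big(s(\bl_j,\theta_t)\big)_{j=1}^p,
\qquad
\E[y_ry_t^T]=\frac{\mathbf 1\{n\text{ divides }r+t\}}n\,\E[\varepsilon_{11}^2]\,D_rD_t^T.
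\]
We have $YQ_{22}Y^*=\sum_{r,t}(Q_{22})_{rt}\,y_ry_t^*$ and $(Y^*Q_{11}Y)_{rt}=\tr(Q_{11}y_ty_r^*)$. So the first formula shows that the two diagonal blocks form exactly the diagonal matrix in \eqref{eq:covariance}. Column $t$ of $\E[YQ_{21}Y]$ is $\sum_r\E[y_ry_t^T]q_r$, where $q_r^T$ is row $r$ of $Q_{21}$. By the second formula, at most one term of this sum is nonzero, and its norm is at most $L\|Q\|/n$. The upper right block thus has Frobenius norm at most $L\|Q\|/\sqrt n$. The same holds for the lower left block, which is the adjoint of $\E[YQ_{12}^*Y]$. This proves \eqref{eq:covariance}. Since \eqref{eq:covariance} is a deterministic statement about all $Q$, it may be applied with $Q=G$.

\medskip\noindent\emph{The Taylor expansion.}
For a nonrandom matrix $Q$, let $f(x)=\tr(QG)$. Since $\partial_aG=-GH_aG$, the bound \eqref{eq:frobenius} gives, at every $x\in\R^d$,
\[
\partial_af=-\tr(QGH_aG),\qquad
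|\partial_a^2f|=2|\tr(QGH_aGH_aG)|\le2\|Q\|\|H_a\|_F^2\le\frac{C\|Q\|}n.
\]
Let $x_a'$ be a copy of $x_a$ that is independent of $x$, and let $x^{(a)}$ be $x$ with $x_a$ replaced by $x_a'$. Taylor's formula reads
\begin{equation}\label{eq:taylor}
f(x^{(a)})=\{f(x)-x_a\partial_af(x)\}+x_a'\,\partial_af(x)+\rho_a,
\qquad|\rho_a|\le\frac{C\|Q\|}n(x_a'-x_a)^2.
\end{equation}
The fourth moment bound gives $\E|\rho_a|^2\le C\|Q\|^2/n^2$. We use \eqref{eq:taylor} in two ways, noting that the term in braces does not involve $x_a'$. First, multiply by $x_a'$ and take expectations. Since $\E[x_a'f(x^{(a)})]=\E[x_af(x)]$,
\begin{equation}\label{eq:parts}
\big|\E[x_af]-\E\,\partial_af\big|=|\E[x_a'\rho_a]|\le\frac{C\|Q\|}n.
\end{equation}
Second, take the variance in $x_a'$ with $x$ fixed. This gives
\begin{equation}\label{eq:onevariance}
\E\Var_af\le\E|x_a'\,\partial_af+\rho_a|^2\le2\,\E|\partial_af|^2+\frac{C\|Q\|^2}{n^2}.
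\end{equation}

\medskip\noindent\emph{The variance.}
By \eqref{eq:frobenius}, for all $\xi\in\R^d$,
\[
\Big|\sum_a\xi_a\partial_af\Big|=|\tr(GQG\,H(\xi))|\le\sqrt{p+n}\,\|Q\|\,\|H(\xi)\|_F\le C\|Q\||\xi|.
\]
Taking for $\xi$ the real and imaginary parts of the gradient of $f$ shows that $\sum_a|\partial_af|^2\le C\|Q\|^2$. Now sum \eqref{eq:onevariance} over the $d\le Cn^2$ indices and apply (F1). The result is $\Var f\le C\|Q\|^2$, which contains \eqref{eq:variance}.

\medskip\noindent\emph{The mean.}
We may assume $\|B\|\le1$. Start from $I+wG=HG$ and apply \eqref{eq:parts} with $Q=BH_a$, for which $\|Q\|\le Cn^{-1/2}$. Each of the $d$ errors is $O(n^{-3/2})$, so
\[
\tr B+w\,\E\tr(BG)=\sum_a\E[x_a\tr(BH_aG)]
=-\E\tr\Big(B\Big\{\sum_aH_aGH_a\Big\}G\Big)+O(\sqrt n).
\]
Insert \eqref{eq:covariance}. Since $|\tr(B\,\mathcal E(G)\,G)|\le\|\mathcal E(G)\|_F\|GB\|_F\le C$, the right side equals
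\[
-\sum_jb_j\,\E\Big[\frac1n\tr(B_{\omega_j}G)\,G_{jj}\Big]+O(\sqrt n).
\]
By \eqref{eq:variance} and $|G_{jj}|\le1$, replacing $n^{-1}\tr(B_{\omega_j}G)$ by its mean $u_n(\omega_j)$ changes each of the $p+n$ terms by at most $C/n$. Hence
\[
\sum_jb_j\big[1+\{w+u_n(\omega_j)\}\,\E G_{jj}\big]=O(\sqrt n),
\]
uniformly over nonrandom $b_j$ with $|b_j|\le1$. The numbers $b_j/\{w+u_n(\omega_j)\}$ are again nonrandom and of modulus at most one. Using them in place of $b_j$ gives \eqref{eq:mean}.\qed

\subsection{Proof of Proposition~\ref{prop:limit}}

\emph{The periodized process.}
Taking $B=B_\omega$ in \eqref{eq:mean} gives $\|u_n-T_nu_n\|_\infty\le Cn^{-1/2}$. Since $u$ is continuous and $\mu_n\to\mu$ weakly, $T_nu\to Tu=u$ pointwise. The uniform continuity of $s$ makes the functions $T_nu$ equicontinuous on the compact space $\Omega$, so this convergence is uniform. By \eqref{eq:contraction} for $T_n$,
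\[
\|u_n-u\|_\infty\le\|u_n-T_nu_n\|_\infty+\tfrac14\|u_n-u\|_\infty+\|T_nu-u\|_\infty,
\]
and therefore $\|u_n-u\|_\infty\to0$.

Now let $B=\diag(0,\dots,0,b(\theta_1),\dots,b(\theta_n))$. By \eqref{eq:mean} and the convergence of Riemann sums,
\begin{equation}\label{eq:meanlimit}
\frac1n\E\tr(BG)\longrightarrow-\frac1{2\pi}\int_0^{2\pi}\frac{b(\theta)}{w+u(\theta)}\,d\theta.
\end{equation}
By \eqref{eq:variance}, the variance of $n^{-1}\tr(BG)$ is $O(n^{-2})$. Chebyshev's inequality and the Borel--Cantelli lemma show that $n^{-1}\tr(BG)$ converges almost surely to the same limit.

\medskip\noindent\emph{The original process.}
Define $\hat Y$, $\hat H$ and $\hat G$ like $Y$, $H$ and $G$, with $X_t$ in place of $X_t^\circ$. Then $\hat Y^*\hat Y=\tilde S_g^{(n)}$, so that $\tr(B\hat G)=w\sum_tb(\theta_t)R_{tt}(w^2)$. Let $\Delta$ be the $p\times n$ matrix with columns $X_t-X_t^\circ$. The resolvent identity $\hat G-G=\hat G(H-\hat H)G$ gives
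\begin{equation}\label{eq:periodization}
\frac1n|\tr(B\hat G)-\tr(BG)|\le\frac1n\|GB\hat G\|_F\|H-\hat H\|_F\le\frac Cn\|\Delta\|_F.
\end{equation}
Write $\Delta=\sum_{\ell\ge1}A_\ell\Sigma^{1/2}\Delta_\ell$, where $\Delta_\ell$ has columns $\varepsilon_{t-\ell}-\varepsilon^\circ_{t-\ell}$, $t=1,\dots,n$. These columns vanish for $t>\ell$. So $\Delta_\ell$ has at most $p\ell$ nonzero entries, each with bounded fourth moment, and the Cauchy--Schwarz inequality gives $\E\|\Delta_\ell\|_F^4\le C(p\ell)^2$. By Minkowski's inequality and \textbf{A2},
\[
\big(\E\|\Delta\|_F^4\big)^{1/4}\le C\sum_{\ell\ge1}\bar\lambda_\ell\sqrt{p\ell}\le C\sqrt n.
\]
The right side of \eqref{eq:periodization} thus has fourth moment $O(n^{-2})$, and it tends to zero almost surely by the Borel--Cantelli lemma. Hence $n^{-1}\tr(B\hat G)$ converges almost surely to the limit in \eqref{eq:meanlimit}. Dividing by $w$ completes the proof.\qed

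\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mathcal O=\{w^2\colon w\in\mathcal D\}$, a nonempty open subset of $\C^+$.

\medskip\noindent\emph{The equations on $\mathcal O$.}
Fix $z=w^2$ with $w\in\mathcal D$, and let $k$ be a Borel function on $\Lambda$ with $|k|\le L/\Im z$. Since
\[
\Im z=2\,\Re w\,\Im w\ge3L(\Re w+\Im w)\ge3L|w|,
\]
we have $|wk|\le1$. Put $M(\theta)=\int s(\bl,\theta)\{1+k(\bl)\}^{-1}dF^{A,\Sigma}(\bl)$, and define $v$ on $\Omega$ by
\[
v(\bl)=wk(\bl),\qquad
v(\theta)=-\frac{cM(\theta)}w=-\int_\Lambda\frac{s(\theta,\bl)}{w+v(\bl)}\,\mu(d\bl).
\]
The last expression shows that $|v(\theta)|\le1/2$, so $v\in\mathcal B$, and that $Tv=v$ on $[0,2\pi]$. On $\Lambda$,
\[
Tv(\bl)=\frac w{2\pi}\int_0^{2\pi}\frac{s(\bl,\theta)}{cM(\theta)-z}\,d\theta.
\]
So $k$ solves \eqref{eq:K}--\eqref{eq:M} at $z$ if and only if $Tv=v$, that is, $v=u$. Moreover, if $v=u$ on $\Lambda$, then the formula for $v(\theta)$ gives $v=Tu=u$ on $[0,2\pi]$ as well. We conclude that
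\begin{equation}\label{eq:equivalence}
k\text{ solves \eqref{eq:K}--\eqref{eq:M} at }z\quad\Longleftrightarrow\quad k=u/w\text{ on }\Lambda,
\end{equation}
and that in this case $u(\theta)=-cM(\theta)/w$.

\medskip\noindent\emph{Uniqueness.}
Every Stieltjes kernel satisfies $|K(z,\bl)|\le m_{\bl}/\Im z\le L/\Im z$. By \eqref{eq:equivalence}, two Stieltjes kernels that solve the system agree for $z\in\mathcal O$. Being analytic in $z$, they agree on $\C^+$.

\medskip\noindent\emph{Existence.}
For $z\in\C^+$ and $\bl\in\Lambda$, let $K_n(z,\bl)=n^{-1}\sum_ts(\bl,\theta_t)\,\E R_{tt}(z)$. This function is analytic in $z$ and continuous in $\bl$. Since $\tilde S_g^{(n)}$ is nonnegative definite, each $R_{tt}$ is the Stieltjes transform of a probability measure on $[0,\infty)$. Hence
\begin{equation}\label{eq:signs}
|K_n|\le L/\Im z,\qquad\Im K_n\ge0,\qquad\Im(zK_n)\ge0.
\end{equation}
Proposition~\ref{prop:limit} with $b=s(\bl,\cdot)$ and bounded convergence give $K_n(w^2,\bl)\to Tu(\bl)/w=u(\bl)/w$ for $w\in\mathcal D$. By (F2), $K_n$ converges pointwise on $\C^+\times\Lambda$ to a function $K_g$ that is analytic in $z$, is Borel in $\bl$ and satisfies \eqref{eq:signs}. By \eqref{eq:equivalence}, $K_g$ solves the system for $z\in\mathcal O$.

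From \eqref{eq:signs} we get $|1+K_g|\ge\Im(z+zK_g)/|z|\ge\Im z/|z|$. So \eqref{eq:M} defines $M_g(\cdot,\theta)$ as an analytic function on all of $\C^+$, with $|M_g|\le L|z|/\Im z$ and $\Im M_g\le0$. Consequently $\phi(z,\theta)=\{cM_g(z,\theta)-z\}^{-1}$ is analytic in $z$, and
\[
\Im\phi\ge0,\qquad|\phi|\le1/\Im z,\qquad-iy\,\phi(iy,\theta)\to1\quad(y\to\infty).
\]
By dominated convergence and (F3), for every integrable $b\ge0$ the function
\[
\Phi_b(z)=\frac1{2\pi}\int_0^{2\pi}b(\theta)\phi(z,\theta)\,d\theta
\]
is the Stieltjes transform of a measure of mass $(2\pi)^{-1}\int_0^{2\pi}b(\theta)\,d\theta$. For $b=g\,h(\bl,\cdot)$, this says that the right side of \eqref{eq:K} is a Stieltjes transform of mass $m_{\bl}$ whenever $m_{\bl}$ is finite. If $\bl\in\Lambda$, it agrees with $K_g(\cdot,\bl)$ on $\mathcal O$, and hence on $\C^+$. Thus $K_g$ is a Stieltjes kernel that solves the system everywhere. For $b=1$, it says that \eqref{eq:S} is the Stieltjes transform of a probability distribution $F_g$. By uniqueness, $F_g$ depends only on $c$, $g$, $h$ and $F^{A,\Sigma}$.

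\medskip\noindent\emph{Convergence.}
Let $b\ge0$ be continuous. For $z=w^2$ with $w\in\mathcal D$ we have $u(\theta)=-cM_g(z,\theta)/w$, so Proposition~\ref{prop:limit} reads
\[
\frac1n\sum_{t=1}^nb(\theta_t)R_{tt}(z)\longrightarrow\Phi_b(z)\qquad\text{almost surely}.
\]
Outside a single null set, this holds for all $z$ in a countable dense subset of $\mathcal O$. The left side is analytic and bounded by $\|b\|_\infty/\Im z$. By (F2) and the identity theorem, the convergence then holds for every $z\in\C^+$. For $b=1$, the left side is the Stieltjes transform of $F_g^{(n)}$ and the right side is $\mathcal S_g$. By (F3), $F_g^{(n)}\to F_g$ weakly with probability one. The choice $b=g\,h(\bl,\cdot)$ gives the convergence of the empirical kernel stated in Section~\ref{sec:conclusion}.\qed

\end{document}
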